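\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\alp{{\alpha}}
\def\bet{{\beta}}
\def\gam{{\gamma}}
\def\del{{\delta}}
\def\tet{{\theta}}
\def\lam{{\lambda}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\bE{\mathbb E}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bc{\mathbf c}
\def\bx{\mathbf x}
\def\PS{\mathrm{PS}}

\begin{document}

\title[Rado's criterion over Piatetski-Shapiro numbers]{A short proof of Rado's criterion over Piatetski-Shapiro numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman, Chow and Holdridge showed that Rado's criterion for a linear equation in $s \ge 3$ variables remains valid over the numbers $\lfloor n^c \rfloor$, for $c$ in a range depending on $s$. We give a short proof. Damping the weight function removes the saw-tooth analysis, and one application of Cauchy--Schwarz replaces epsilon-removal. The proof covers $1 < c < 6/5$ for $s = 3$, $1 < c < 4/3$ for $s = 4$, and $1 < c < 2$ for $s \ge 5$, which includes the original range. We also strengthen their density theorem, by an elementary covering argument.
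\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monochromatic solutions}

However the positive integers are finitely coloured, some colour class contains a solution to $x + y = z$. This is Schur's theorem \cite{Sch1916}, and such a solution is called a \emph{Schur triple}. More generally, let $s \ge 3$, let $c_1, \ldots, c_s$ be non-zero integers, and consider the equation
\begin{equation}
\label{main}
\bc \cdot \bx = c_1 x_1 + \cdots + c_s x_s = 0.
\end{equation}
Call a solution \emph{trivial} if two of its coordinates agree. Rado \cite{Rad1933} proved that every finite colouring of $\bN$ admits a non-trivial monochromatic solution if and only if some non-empty subcollection of the coefficients sums to zero. We refer to this as \emph{Rado's condition}. It guarantees many monochromatic solutions \cite[Theorem 1]{FGR1988}, as follows, where $[N] = \bN \cap [1,N]$.

\begin{thm}[Frankl--Graham--R\"odl, 1988]
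\label{FGR}
Let $\bc$ satisfy Rado's condition, and let $r \in \bN$. There exists $\kappa = \kappa(\bc, r) > 0$ such that, for all large $N$, every $r$-colouring of $[N]$ has a colour class containing at least $\kappa N^{s-1}$ solutions to \eqref{main}.
\end{thm}

For $c > 1$, write
\[
\PS_c = \{ \lfloor n^c \rfloor : n \in \bN \}, \qquad \PS_c(N) = \PS_c \cap [N].
\]
As $c$ runs from $1$ to $2$, these \emph{Piatetski-Shapiro numbers} pass from the integers to the squares. Over the squares, Chow, Lindqvist and Prendiville \cite{CLP2021} established Rado's criterion for $s \ge 5$. Prompted by a question of Frantzikinakis, Chapman, Chow and Holdridge \cite[Theorem 1.4]{CCH} established it over $\PS_c$, assuming that $c < 12/11$ if $s = 3$, that $c < 7/6$ if $s = 4$, and that $c < 2$ if $s \ge 5$. The aim of this note is to prove their theorem more simply. The argument happens to give a slightly longer range, so we put
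\[
c^\ddag(3) = 6/5, \qquad c^\ddag(4) = 4/3, \qquad c^\ddag(s) = 2 \quad (s \ge 5).
\]

\begin{thm}
\label{colour}
Let $s \ge 3$ and $1 < c < c^\ddag(s)$, let $\bc$ satisfy Rado's condition, and let $r \in \bN$. If $N$ is large in terms of $c$, $\bc$ and $r$, and
\[
\PS_c(N) = C_1 \cup \cdots \cup C_r,
\]
then \eqref{main} has a non-trivial solution $\bx \in C_k^s$ for some $k \in [r]$.
\end{thm}

\begin{cor}
For $1 < c < 6/5$, every finite colouring of $\PS_c$ admits a monochromatic Schur triple.
\end{cor}

\noindent
Frantzikinakis's question \cite[Problem 2]{CCH} is whether this persists up to $c = 2$. We do not settle it.

\begin{remark}
The thresholds $6/5$ and $4/3$ are implicit in the work of Sun, Du and Pan \cite{SDP}, who proved a restriction estimate for $\PS_c$ at all exponents above $2 + 4(c-1)/(2-c)$. They could also be reached by inserting that estimate into \cite{CCH}. The point of Theorem \ref{colour} is its proof.
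\end{remark}

\subsection{Relative sparsity of solution-free sets}

When $c_1 + \cdots + c_s = 0$, a subset of $[N]$ with only trivial solutions has size $o(N)$. This goes back to Roth \cite{Rot1953}, and strong bounds are now available \cite{KM2023, FHHK2024, Kos}. The analogue relative to $\PS_c$ follows, for all $c \in (1,2)$, from work of Saito and Yoshida \cite{SY2019}. Put $\tau(3) = 9$, and $\tau(s) = 7$ for $s \ge 4$. In the range of their colouring theorem, Chapman, Chow and Holdridge \cite[Theorem 1.8]{CCH} bounded the relative density by $\exp(-C^{-1} (\log \log N)^{1/\tau(s)})$. Starting from the same results about dense sets, we remove one logarithm and allow any $c \in (1,2)$.

\begin{thm}
\label{density}
Let $s \ge 3$ and $1 < c < 2$, and suppose $c_1 + \cdots + c_s = 0$. There exists $C = C(c, \bc) > 1$ such that if $N$ is large, and \eqref{main} has only trivial solutions in $A \subseteq \PS_c(N)$, then
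\[
|A| \le \exp \bigl( -C^{-1} (\log N)^{1/\tau(s)} \bigr) |\PS_c(N)|.
\]
\end{thm}

\subsection{Methods}

Like \cite{CCH}, we deduce Theorem \ref{colour} from Theorem \ref{FGR} by comparing Fourier transforms, following Green \cite{Gre2005}. The proof in \cite{CCH} has three substantial parts, and we replace each of them.

\begin{enumerate}
\item \emph{Fourier decay.} In \cite{CCH}, as in \cite{SDP}, membership of $\PS_c$ is detected by the saw-tooth function. Its Fourier series must be truncated, and the resulting error sums estimated and balanced. However, to find a monochromatic solution we may use any non-negative weight supported on $\PS_c$. We give $\lfloor n^c \rfloor$ a weight that vanishes where the floor function jumps. The relevant Fourier series then converges absolutely, and there is nothing to truncate.

\item \emph{Restriction.} In \cite{CCH}, an estimate at an exponent below $s$ is obtained from Bourgain's epsilon-removal method \cite{Bou1989}, through level sets and well-spaced frequencies. All that we need is that the small Fourier coefficients contribute little to the $s$th moment. Cauchy--Schwarz bounds this contribution in terms of itself, and the estimate follows by solving a quadratic inequality.

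\item \emph{Transference.} In \cite{CCH}, a modelling lemma and a generalised von Neumann lemma are imported from \cite{CLP2021}. We apply one averaging operator to all of the colour classes, and need only a lower bound for the sum of the averages.
\end{enumerate}

Apart from Theorem \ref{FGR}, the proof quotes two textbook estimates of van der Corput and, when $s \ge 5$, a counting theorem of Robert and Sargos \cite{RS2006}. Theorem \ref{FGR}, van der Corput's method and the Robert--Sargos theorem are all used in \cite{CCH} too, and the idea of using the last of these for $s \ge 5$ is taken from there.

The devices above have precedents. Passing from $\lfloor n^c \rfloor$ to $n^c$ by Fourier analysis of the fractional part is classical in Waring's problem with non-integral exponents; see \cite{Des1973}. Applying Cauchy--Schwarz against a majorant is the opening move of the arguments of Tomas \cite{Tom1975} and Bourgain \cite{Bou1989}, and of the densification method of Conlon, Fox and Zhao \cite{CFZ2014}. The averaging operator is Green's \cite{Gre2005}, and his method was applied to colourings by Li and Pan \cite{LP2012}.

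For Theorem \ref{density}, we do not use transference. We cover $\PS_c(N)$ economically by arithmetic progressions whose length is a power of $N$. This rests on the local linearity of $n^c$, which is also the basis of \cite{SY2019, Spi2014}.

\subsection*{Organisation}

Sections \ref{secDecay} and \ref{secRestriction} contain the decay and restriction estimates. Theorem \ref{colour} is deduced from them in Section \ref{secTransfer}. Section \ref{secCover}, which is independent of these, proves Theorem \ref{density}.

\subsection*{Notation}

Throughout, $1 < c < 2$, the integer $N$ is large, and
\[
\gam = 1/c \in (1/2, 1), \qquad X = N^\gam.
\]
Implied constants may depend on $c$, $\bc$, $r$ and any subscripts, and $o(1)$ refers to the limit $N \to \infty$. For real $y$, we write $e(y) = e^{2 \pi i y}$, $\{ y \}$ for the fractional part, and $\| y \|$ for the distance to the nearest integer.

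Fix a prime $p$ with $\| \bc \|_1 N < p \le 2 \| \bc \|_1 N$, and regard $[N]$ as a subset of $G = \bZ / p\bZ$. For $\bx \in [N]^s$, the equation \eqref{main} holds in $G$ if and only if it holds in $\bZ$. The symbol $\bE$ denotes an average, over $G$ unless otherwise indicated. For a function $f$ on $G$, put
\[
\hat f(\xi) = \bE_x f(x) e(x \xi / p), \qquad \| \hat f \|_t^t = \sum_{\xi \in G} |\hat f(\xi)|^t.
\]

\section{Fourier decay}
\label{secDecay}

Let $w(t) = 6t(1-t)$, so that $w(0) = w(1) = 0$ and $\int_0^1 w(t) \d t = 1$. The numbers $\lfloor n^c \rfloor$ are distinct, so we may define $\nu: G \to [0, \infty)$ by
\[
\nu(\lfloor n^c \rfloor) = c n^{c-1} w(\{ n^c \}) \qquad (1 \le n \le X),
\]
with $\nu = 0$ elsewhere. This weight is supported on $\PS_c(N)$. In this section we show that its Fourier transform is close to that of an interval.

\begin{prop}[Fourier decay]
\label{decay}
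We have
\[
\eta := \| \hat \nu - \hat 1_{[N]} \|_\infty \ll N^{1/2 - \gam}.
\]
\end{prop}

We use the following estimates, which can be found in \cite[Lemma 4.8 and Theorem 5.9]{Tit1986}.

\begin{lemma}[van der Corput]
\label{vdC}
Let $\phi: [a,b] \to \bR$ be differentiable.
\begin{enumerate}[(i)]
\item If $\phi'$ is monotonic and $|\phi'| \le 1/2$, then
\[
\sum_{a < n \le b} e(\phi(n)) = \int_a^b e(\phi(t)) \d t + O(1).
\]
\item If $b \ge a + 1$, and $\phi$ is twice differentiable with $0 < \lam \le |\phi''| \le 2 \lam$, then
\[
\sum_{a < n \le b} e(\phi(n)) \ll (b-a) \lam^{1/2} + \lam^{-1/2}.
\]
\end{enumerate}
\end{lemma}

We first treat a sum with no integer parts. For $\bet \in \bR$, put
\[
S(\bet) = \sum_{n \le X} c n^{c-1} e(\bet n^c), \qquad
J(\bet) = \int_0^X c t^{c-1} e(\bet t^c) \d t = \int_0^N e(\bet u) \d u.
\]

\begin{lemma}
\label{nofloor}
For all $\bet \in \bR$, we have $S(\bet) - J(\bet) \ll (1 + |\bet|)^{1/2} N^{3/2 - \gam}$.
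\end{lemma}

\begin{proof}
The factor $c t^{c-1}$ increases on $[0,X]$ to $c N^{1 - \gam}$. By partial summation, it therefore suffices to show that
\[
\sum_{n \le y} e(\bet n^c) - \int_0^y e(\bet t^c) \d t \ll 1 + Q^{1/2} \qquad (0 \le y \le X),
\]
where $Q = |\bet| y^c \le |\bet| N$. This is trivial if $y \le 1$, and follows from Lemma~\ref{vdC}(i) if $c Q \le y/2$. Otherwise $Q \gg y > 1$. Applying Lemma \ref{vdC}(ii) on $(y/2, y]$, $(y/4, y/2], \ldots$ and summing two geometric series, we find that the sum is
\[
\ll 1 + Q^{1/2} + y Q^{-1/2} \ll Q^{1/2}.
\]
Since $\int_0^\infty e(u^c) \d u$ converges, the integral is $\ll |\bet|^{-\gam} = y Q^{-\gam} \ll Q^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $|\alp| \le 1/2$. Because $w(0) = w(1) = 0$, the periodic function $y \mapsto w(\{ y \}) e(-\alp \{ y \})$ is continuous. Its Fourier coefficients $a_k = \int_0^1 w(t) e(-(k + \alp) t) \d t$ satisfy
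\[
a_0 = 1 + O(|\alp|), \qquad a_k \ll k^{-2} \quad (k \ne 0),
\]
the latter by two integrations by parts. The function is thus equal to its Fourier series everywhere, and multiplying by $e(\alp y)$ gives
\[
w(\{ y \}) e(\alp \lfloor y \rfloor) = \sum_{k \in \bZ} a_k e((k + \alp) y).
\]
Put $y = n^c$, multiply by $c n^{c-1}$, and sum over $n \le X$. As $\sum_{k \ge 1} k^{-3/2}$ converges, Lemma \ref{nofloor} yields
\[
\sum_{x \in [N]} \nu(x) e(\alp x) = \sum_{k \in \bZ} a_k S(k + \alp) = \sum_{k \in \bZ} a_k J(k + \alp) + O(N^{3/2 - \gam}).
\]
Since $|\bet J(\bet)| \le 1$, the last sum is $J(\alp) + O(1)$. By Lemma \ref{vdC}(i), this is $\sum_{x \in [N]} e(\alp x) + O(1)$. Now take $\alp \equiv \xi / p$ modulo $1$, and divide by $p$.
\end{proof}

As $\bE \nu \le N/p + \eta \le 1/3 + \eta$, we may assume from now on that
\begin{equation}
\label{size}
\bE \nu \le 1, \qquad \| \nu \|_\infty \ll N^{1 - \gam}.
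\end{equation}

\section{Fourier restriction}
\label{secRestriction}

Our next task is to control the small Fourier coefficients of a function dominated by $\nu$.

\begin{prop}[Fourier restriction]
\label{restriction}
Let $1 < c < c^\ddag(s)$. Then, uniformly for $0 \le f \le \nu$ and $\del > 0$,
\[
\sum_{\xi : \, |\hat f(\xi)| \le \del} |\hat f(\xi)|^s \le \del^{s-2} + o(1), \qquad \| \hat f \|_s^s \le 1 + o(1).
\]
\end{prop}

This comes from the following inequality, in which
\[
M_t = \sup_{0 \le f \le \nu} \| \hat f \|_t^t.
\]

\begin{lemma}
\label{key}
If $t \ge 3$, $0 \le f \le \nu$ and $\del > 0$, then
\[
U := \sum_{\xi : \, |\hat f(\xi)| \le \del} |\hat f(\xi)|^t \le \del^{t-2} + \eta^{1/2} M_{t-1}.
\]
\end{lemma}

\begin{proof}
Put $\psi(\xi) = \overline{\hat f(\xi)} \, |\hat f(\xi)|^{t-2}$ if $|\hat f(\xi)| \le \del$, and $\psi(\xi) = 0$ otherwise. Let $F(x) = \sum_\xi \psi(\xi) e(x \xi / p)$, so that $U = \bE (f F)$. By Cauchy--Schwarz and \eqref{size},
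\[
U^2 \le \bE (\nu |F|^2) = \sum_{\xi, \xi'} \psi(\xi) \overline{\psi(\xi')} \, \hat \nu(\xi - \xi').
\]
Replacing $\hat \nu$ by $\hat 1_{[N]}$ alters the right-hand side by at most $\eta (\sum_\xi |\psi(\xi)|)^2 \le \eta M_{t-1}^2$, and turns it into
\[
\bE (1_{[N]} |F|^2) \le \bE |F|^2 = \sum_\xi |\psi(\xi)|^2 \le \del^{t-2} U.
\]
Hence $U^2 \le \del^{t-2} U + \eta M_{t-1}^2$. Either $U \le \eta^{1/2} M_{t-1}$, or we obtain the claim upon dividing by $U$.
\end{proof}

When $s \ge 5$, we also require \cite[Theorem 2]{RS2006}.

\begin{lemma}[Robert--Sargos]
\label{RS}
Let $P \ge 2$ be an integer, and let $\Delta, \eps > 0$. The number of integer solutions to
\[
|n_1^c + n_2^c - n_3^c - n_4^c| \le \Delta P^c, \qquad P < n_1, \ldots, n_4 \le 2P,
\]
is $O_\eps(P^{2 + \eps} + \Delta P^{4 + \eps})$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{restriction}]
By \eqref{size} we have $|\hat f| \le 1$, so the second assertion is the case $\del = 1$ of the first. By Lemma \ref{key}, it remains to check that
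\[
\eta^{1/2} M_{s-1} = o(1).
\]
Parseval's identity and \eqref{size} give $M_2 \ll N^{1 - \gam}$. If $s = 3$ then $\gam > 5/6$, and
\[
\eta^{1/2} M_2 \ll N^{(5 - 6 \gam)/4} = o(1).
\]
If $s = 4$ then $\gam > 3/4$, and Lemma \ref{key} with $t = 3$ and $\del = 1$ gives
\[
\eta^{1/2} M_3 \le \eta^{1/2} + \eta M_2 \ll \eta^{1/2} + N^{(3 - 4 \gam)/2} = o(1).
\]

If $s \ge 5$ then $M_{s-1} \le M_4$, so it is enough to prove that $M_4 \ll_\eps N^\eps$ for every $\eps > 0$. Split $f$ into $O(\log N)$ pieces, each supported on the numbers $\lfloor n^c \rfloor$ with $P < n \le 2P$ for some power of two $P \in [2,X]$, together with a negligible piece for $n \le 2$. For such a piece $h$, orthogonality gives
\[
\| \hat h \|_4^4 = p^{-3} \sum_{x_1 + x_2 = x_3 + x_4} h(x_1) h(x_2) h(x_3) h(x_4).
\]
As $p > 2N$, a non-zero term has $x_i = \lfloor n_i^c \rfloor$ with $|n_1^c + n_2^c - n_3^c - n_4^c| \le 2$. By Lemma \ref{RS} with $\Delta = 2 P^{-c}$, there are $O_\eps(X^{4 - c + \eps})$ such terms. Therefore
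\[
\| \hat h \|_4^4 \ll_\eps N^{-3} N^{4(1 - \gam)} N^{4 \gam - 1 + \eps} = N^\eps,
\]
and the triangle inequality in $\ell^4$ completes the proof.
\end{proof}

\section{Transference}
\label{secTransfer}

We now prove Theorem \ref{colour}. We may suppose that the $C_i$ are disjoint, so that the functions $f_i = \nu 1_{C_i}$ sum to $\nu$. For a function $h$ on $G$, put
\[
T(h) = p^{1-s} \sum_{\substack{\bx \in G^s \\ \bc \cdot \bx = 0}} h(x_1) \cdots h(x_s) = \sum_{\xi \in G} \hat h(c_1 \xi) \cdots \hat h(c_s \xi).
\]
Let $0 < \del \le (4 \| \bc \|_1)^{-1}$. We will choose $\del$ in terms of $\bc$ and $r$, and take $N$ to be large in terms of $\del$.

\subsection{Averaging}

Let $\Gamma \subseteq G$ consist of $1$ and all $\xi$ such that $|\hat f_i(\xi)| > \del$ for some $i$. By Proposition \ref{restriction}, we have $|\Gamma| \le 1 + 2 r \del^{-s}$. Divide $\bR / \bZ$ into $\lceil 1/\del \rceil$ equal arcs, and sort the elements $b \in G$ according to the arcs containing $b \xi / p$ for $\xi \in \Gamma$. The largest class $B$ satisfies $|B| \gg_\del p$ and
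\begin{equation}
\label{Bohr}
\| (b - b') \xi / p \| \le \del \qquad (b, b' \in B, \ \xi \in \Gamma).
\end{equation}
Define
\[
h^\flat(x) = \bE_{b, b' \in B} \, h(x + b - b').
\]
The Fourier transform of $h^\flat$ is $m \hat h$, where $m(\xi) = |\bE_{b \in B} \, e(b \xi / p)|^2 \in [0,1]$. By orthogonality and \eqref{Bohr},
\begin{equation}
\label{multiplier}
\sum_{\xi \in G} m(\xi) = \frac{p}{|B|} \ll_\del 1, \qquad 1 - m(\xi) \le 2 \pi \del \quad (\xi \in \Gamma).
\end{equation}

Averaging has little effect on the count of solutions. Indeed, let $f$ be one of the $f_i$. Treating $\Gamma$ and its complement separately, we see from \eqref{multiplier} and Proposition \ref{restriction} that
\[
\| (1 - m) \hat f \|_s^s \le 2 (2 \pi \del)^s + \del^{s-2} + o(1) \ll \del.
\]
Each map $\xi \mapsto c_j \xi$ permutes $G$, and $0 \le 1 - \prod_j m(c_j \xi) \le \sum_j (1 - m(c_j \xi))$. H\"older's inequality therefore gives
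\begin{equation}
\label{compare}
|T(f) - T(f^\flat)| \le s \| \hat f \|_s^{s-1} \| (1 - m) \hat f \|_s \ll \del^{1/s},
\end{equation}
with an implied constant depending only on $s$.

\subsection{Choosing the colour}

Since $1 \in \Gamma$, each difference $b - b'$ is represented by an integer $d$ with $|d| \le \del p \le N/2$. If $x \in [N]$, then at least one of $x + d$ and $x - d$ lies in $[N]$. By the symmetry between $b$ and $b'$, it follows that $1_{[N]}^\flat(x) \ge 1/2$. Fourier inversion, \eqref{multiplier} and Proposition \ref{decay} now give
\[
\sum_{i \le r} f_i^\flat(x) = \nu^\flat(x) \ge 1_{[N]}^\flat(x) - \eta \sum_{\xi \in G} m(\xi) \ge \frac13 \qquad (x \in [N]).
\]
Assign to each $x \in [N]$ a colour $i$ for which $f_i^\flat(x) \ge 1/(3r)$. As the $f_i^\flat$ are non-negative, Theorem \ref{FGR} supplies $k \in [r]$ such that
\[
T(f_k^\flat) \ge (3r)^{-s} (2 \| \bc \|_1)^{1-s} \kappa =: \kappa_0.
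\]
The constant $\kappa_0$ does not depend on $\del$. Choosing $\del$ small enough, we conclude from \eqref{compare} that $T(f_k) \ge \kappa_0 / 2$.

\subsection{Discarding the trivial solutions}

Fix $i \ne j$, and pick a third index $l$. In a solution with $x_i = x_j$, both $x_j$ and $x_l$ are determined by the other $s - 2$ variables. By \eqref{size}, these solutions contribute at most
\[
p^{1-s} \| \nu \|_\infty^2 (p \, \bE \nu)^{s-2} \ll N^{1 - 2 \gam} = o(1)
\]
to $T(f_k)$. Some non-trivial solution must therefore contribute. It lies in $C_k^s \subseteq [N]^s$, so it solves \eqref{main} over the integers. This proves Theorem \ref{colour}. \qed

\section{Covering by progressions}
\label{secCover}

We turn finally to Theorem \ref{density}, which the following lemma reduces to the corresponding statement for an interval.

\begin{lemma}
\label{cover}
Let $L = \lfloor X^{(2-c)/5} \rfloor$. Then $\PS_c(N)$ is contained in a union of $O(X/L)$ arithmetic progressions of integers, each having $L$ distinct terms.
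\end{lemma}

\begin{proof}
It suffices to cover the numbers $\lfloor n^c \rfloor$ with $n \le X + 1$. Use one progression for each $n \le X/L$. The remaining $n$ lie in $O(X/L^2)$ blocks $\{ n_0 + h : 0 \le h < L^2 \}$ with $n_0 > X/L$, so we need only show that $O(L)$ progressions suffice for each block.

Put $\tet = c n_0^{c-1} > 1$. Since $L^4 (X/L)^{c-2} \le L^5 X^{c-2} \le 1$, Taylor's theorem gives
\[
(n_0 + h)^c = n_0^c + \tet h + O(1) \qquad (0 \le h < L^2).
\]
By Dirichlet's approximation theorem, there are $q \in [L]$ and $d \in \bN$ with $|q \tet - d| \le 1/L$. Every integer $h \in [0, L^2)$ can be written as $h_0 + jq$, where $0 \le j < L$ and $h_0 = u + v q L$ for some integers $0 \le u < q$ and $0 \le v < L/q$. There are at most $2L$ possibilities for $h_0$, and
\[
\lfloor (n_0 + h_0 + jq)^c \rfloor = \lfloor n_0^c + \tet h_0 \rfloor + j d + O(1).
\]
The error is a bounded integer, so for each $h_0$ these values lie in $O(1)$ progressions of length $L$ and common difference $d$.
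\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Let $\rho$ be the greatest density of a subset of $[L]$ in which \eqref{main} has only trivial solutions. The results on dense sets that are used in \cite{CCH} give
\begin{equation}
\label{dense}
\log(1/\rho) \gg (\log L)^{1/\tau(s)}
\end{equation}
for large $L$, as we now recall.

For $s \ge 4$, Ko\'sciuszko \cite[Theorem 3]{Kos} proved that a subset of $[L]$ of density $\rho$ contains at least $\exp(-O(\log^7(2/\rho))) L^{s-1}$ solutions. Only $O(L^{s-2})$ solutions are trivial, whence \eqref{dense}.

For $s = 3$, take a prime $\ell$ with $\| \bc \|_1 L < \ell \le 2 \| \bc \|_1 L$, and consider the linear forms
\[
c_2 c_3 (y_1 - y_2), \qquad c_1 c_3 (y_2 - y_3), \qquad c_1 c_2 (y_3 - y_1).
\]
Their supports are the edges of a triangle. For such a system, Filmus, Hatami, Hosseini and Kelman \cite[Theorem 1.5(ii)]{FHHK2024} proved that if a subset of $\bZ / \ell \bZ$ of density $\rho'$ contains no translate of a triple of distinct values of the forms, then $\log(1/\rho') \gg (\log \ell)^{1/9}$. Any such translate lying in $[L]$ is a non-trivial solution to \eqref{main}, so \eqref{dense} holds in this case too.

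As $c_1 + \cdots + c_s = 0$, the equation is invariant under translations and dilations. Hence $A$ has at most $\rho L$ elements in each of the progressions of Lemma \ref{cover}, and so $|A| \ll \rho X$. Since $|\PS_c(N)| = X + O(1)$ and $\log L \gg \log N$, the theorem follows from \eqref{dense}.
\end{proof}

\end{document}
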